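\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\bg}{\bar{\mathfrak g}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathrm G_2}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Shear-free $\mathrm G_2$-reductions of Lie contact structures in dimension $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

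\begin{document}

\begin{abstract}
The twistor bundle of a $(2,3,5)$-distribution carries a Lie contact structure with holonomy in split $\G$. Leistner, Nurowski and Sagerschnig proved a partial converse under a hypothesis on the full Cartan curvature. We replace that hypothesis by a strictly weaker condition on the harmonic torsion, and we describe all structures satisfying it. They are Kerr--Schild deformations of twistor structures, governed by three explicit equations. This gives an exact characterization of the twistor structures. Without any hypothesis the converse is false. We also construct non-flat $\G$-contact structures that occur as closed curved orbits, and we find an obstruction showing that not all $\G$-contact structures occur.
\end{abstract}
\maketitle

\section{Introduction}

A rank $2$ distribution $\cD$ on a $5$-manifold is a $(2,3,5)$-distribution if $[\cD,\cD]$ has rank $3$ and $[\cD,[\cD,\cD]]$ has rank $5$. By work going back to Cartan \cite{Car}, it is encoded by a normal Cartan connection for the split group $\G$. The inclusion $\G\subset\mathrm O(3,4)$ attaches two further geometries to $\cD$. One is Nurowski's conformal structure \cite{Nur}, which Hammerl and Sagerschnig \cite{HS} characterized by its holonomy. The other was found by Leistner, Nurowski and Sagerschnig \cite{LNS}. It is a Lie contact structure on the \emph{twistor bundle} $\T$, the $7$-manifold of tangent hyperplanes that contain $\cD$ but not $[\cD,\cD]$. Its holonomy also lies in $\G$.

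Call a Lie contact structure $(M^7,\cH)$ \emph{$\G$-reduced} if it is equipped with a parallel tractor $3$-form whose stabilizer is $\G\subset\mathrm O(3,4)$. By the curved orbit decomposition \cite{CGH}, $M=M^o\cup M'$, where $M^o$ is open and dense and $M'$ is empty or of dimension $5$. According to \cite[Theorem 1.2]{LNS}, $M'$ has a $\G$-contact structure and $M^o$ has a distinguished rank $2$ distribution $\cV\subset\cH$. Moreover, \emph{if the Cartan curvature satisfies $K(\cV,\cdot)=0$}, then $\cV$ is integrable and its local leaf spaces carry $(2,3,5)$-distributions. That paper announces without proof that the descended connection is normal. It does not decide whether the curvature hypothesis is needed, and it asks for non-flat examples with $M'\ne\emptyset$.

We settle these three points. Let $\tau:\Lambda^2\cH\to\cH$ be the harmonic torsion. On $M^o$ there is a natural conformal class $\mathbf c$ of degenerate metrics with kernel $\cV$. On $\T$, a section $\varphi$ of $S^2\cV\otimes(T\T/\cH)^*$ defines a nilpotent endomorphism of $\cH$. Transforming the twistor structure by $\mathrm{id}+\varphi$ gives a new Lie contact structure $\T_\varphi$, in the manner of the Kerr--Schild ansatz \cite{KS}. Below, $\partial_A$ and $\nabla^A$ are the derivatives along the fibres of $\T$ and along $\cD$ defined in Section \ref{sec3}.

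\begin{theorem}\label{main}
On the open orbit of a $\G$-reduced Lie contact structure the following are equivalent.
\begin{enumerate}
\item[(a)] $\tau(\cV,\cH)\subset\cV$.
\item[(b)] $\cV$ is shear-free, that is, its sections preserve $\mathbf c$.
\item[(c)] $\cV$ is integrable, its local leaf spaces carry a $(2,3,5)$-distribution $\cD$, and the reduced structure is locally $\T_\varphi$ for a unique solution $\varphi$ of
\begin{equation}\label{sys}
\partial_B\varphi^{AB}=0,\qquad \nabla^C\partial_C\varphi^{AB}=14\,\varphi^{AB},\qquad
\partial_D\varphi^{BC}\,\partial_B\partial_C\varphi^{AD}=0 .
\end{equation}
\end{enumerate}
Conversely, for every $\cD$ and every solution of \eqref{sys}, $\T_\varphi$ has a shear-free $\G$-reduction.

Furthermore, $\tau(\cV,\cdot)=0$ if and only if $K(\cV,\cdot)=0$, if and only if the reduced structure is locally a twistor structure. In that case its Cartan connection is the normal connection of $\cD$.
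\end{theorem}

One might hope that, as in the conformal case, the holonomy reduction alone suffices. It does not, even when the holonomy is the whole of $\G$.

\begin{theorem}\label{examples}
\begin{enumerate}
\item Every $(2,3,5)$-distribution is locally the leaf space of shear-free reductions that are nowhere locally isomorphic to any twistor structure. One is associated with each nowhere zero section of $S^4\cD\otimes(\Lambda^2\cD^*)^3$ that has a quadruple root.
\item There is a real analytic structure of this non-twistor kind on $\R^7$ with holonomy equal to $\G$.
\item There is a $\G$-reduced Lie contact structure on $\R^7$ for which $\cV$ is not integrable, $M'\neq\emptyset$, and the $\G$-contact structure on $M'$ is not flat.
\end{enumerate}
\end{theorem}

Part (3) raises the question of whether every $\G$-contact structure is a closed orbit. The harmonic curvature of such a structure is a weighted binary septic $\sigma$, see \cite{CS,The,EM}.

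\begin{theorem}\label{obstruction}
On the closed orbit of any $\G$-reduced Lie contact structure, the sixth transvectant $(\sigma,\sigma)_6$ vanishes. There are real analytic $\G$-contact structures on which it vanishes nowhere, and no open subset of these is a closed orbit.
\end{theorem}

We do not classify the reductions that violate (a), and we do not claim that $(\sigma,\sigma)_6=0$ is sufficient. Results of \cite{LNS} are numbered as in the arXiv version.

\section{Algebraic and geometric background}

\subsection{Explicit presentations of $\g$ and $\mathfrak{so}(3,4)$}
Let $U=\R^3$ have basis $e_i$ and dual basis $f^i$. Equip $U\oplus\R e_0\oplus U^*$ with the metric $\langle e_i,f^j\rangle=\delta_i^j$, $\langle e_0,e_0\rangle=-2$. For $u,w\in U$ and $\xi,\zeta\in U^*$ define
\[
a(u):e_0\mapsto2u,\ \xi\mapsto\xi(u)e_0,\qquad a(\xi):e_0\mapsto2\xi,\ u\mapsto\xi(u)e_0,
\]
\[
b(u):w\mapsto u\times w\in U^*,\qquad b(\xi):\zeta\mapsto-\xi\times\zeta\in U,
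\]
each map being zero on the remaining summands. Together with $\mathfrak{gl}(U)$ they span $\tg=\mathfrak{so}(3,4)$. The algebra $\mathfrak{sl}(U)$ acts on their arguments, and their non-zero mutual brackets are
\begin{align*}
[a(u),a(w)]&=2b(u\times w),&[a(u),b(w)]&=a(u\times w),&[a(u),a(\xi)]&=2u\otimes\xi,\\
[a(\xi),a(\zeta)]&=-2b(\xi\times\zeta),&[a(\xi),b(\zeta)]&=-a(\xi\times\zeta),&[b(u),b(\xi)]&=u\otimes\xi-\xi(u)I .
\end{align*}
Write $a_i=a(e_i)$, $a^i=a(f^i)$, similarly $b_i,b^i$, and put $E_i^j=e_i\otimes f^j$. The Lie algebra $\g$ of $\G$ is spanned by $\mathfrak{sl}(U)$, $x_i=a_i+b_i$ and $y^i=a^i+b^i$.

Capital indices take the values $1,2$, and $\e_{12}=\e^{12}=1$. Put $T_A=E_A^3$ and $T^A=E_3^A$. The element $Z=\mathrm{diag}(1,1,-2)$ grades $\g$, and $\g_{-3},\dots,\g_3$ are spanned in turn by
\[
T^A,\quad x_3,\quad y^A,\quad \mathfrak{gl}(2),\quad x_A,\quad y^3,\quad T_A .
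\]
We identify $L\in\mathfrak{gl}(2)$ with $\mathrm{diag}(L,-\tr L)$, and write $\g^i=\bigoplus_{j\ge i}\g_j$. The $(2,3,5)$ parabolic $P$ has Lie algebra $\p=\g^0$ and fixes $\ell=\R f^3$. Let $\tilde P\subset\mathrm O(3,4)$ be the stabilizer of $\mathbb E=\langle e_1,e_2\rangle$. Then $Q=\G\cap\tilde P=\mathrm{GL}(2)\ltimes Q_+$ with $Q_+=\exp(\g_2\oplus\g_3)$.

The \emph{weight} of a tensor is its $Z$-eigenvalue. Its \emph{homogeneity} is its eigenvalue for the Lie contact grading element $\mathrm{diag}(1,1,0)$. A subscript $j$ on an element of $\g$ denotes its $\g_j$-component. The following brackets will be used repeatedly:
\begin{gather*}
[x_A,x_B]=2\e_{AB}y^3,\quad[x_A,y^B]=3E_A^B-\delta_A^BI,\quad[x_A,y^3]=3T_A,\quad[x_3,x_A]=2\e_{AB}y^B,\\
[y^A,y^B]=-2\e^{AB}x_3,\quad[y^A,y^3]=2\e^{AB}x_B,\quad[x_3,y^A]=3T^A,\quad[T^A,x_B]=\delta^A_Bx_3,\\
[T^A,y^3]=-y^A,\quad[T_A,y^B]=-\delta_A^By^3,\quad[T_A,x_3]=x_A,\quad[T_A,L]=-(L+\tr L)^B{}_AT_B,\\
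[b^3,x_A]=-T_A,\quad[b^3,y^A]=-\e^{AB}a_B,\quad[b^3,L]=-(\tr L)b^3,\\
[a_B,x_A]=\e_{BA}(a^3+2b^3),\quad[a_B,y^A]=2E_B^A,\quad[a_B,y^3]=2T_B,\quad[a_B,L]=-L^A{}_Ba_A,\\
[b^B,x_A]=\delta_A^BI-E_A^B,\quad[b^B,y^3]=\e^{BA}a_A,\quad[b^B,T_A]=\delta^B_Ab^3 .
\end{gather*}

\subsection{The normality condition}
The basis $T^A,x_3,y^A,x_A$ of $\g/\q=\tg/\tilde\p$ has the dual basis $T_A,b^3,\frac12a_A,b^A$ in $\tilde\p_+$, with respect to half the trace form. The non-zero brackets in $\tilde\p_+$ are $[a_1,a_2]=2b^3$ and $[T_A,b^B]=-\delta_A^Bb^3$. The Kostant codifferential is
\[
\partial^*(Z_0\wedge Z_1\otimes W)=Z_0\otimes[Z_1,W]-Z_1\otimes[Z_0,W]-[Z_0,Z_1]\otimes W .
\]
Hence $N=\partial^*K$ is given by
\begin{equation}\label{N}
N(X)=[T_B,K(X,T^B)]+[b^3,K(X,x_3)]+\tfrac12[a_B,K(X,y^B)]+[b^B,K(X,x_B)]
\end{equation}
for $X=T^A,y^A,x_A$. For $X=x_3$ one adds $K(T^A,x_A)-\frac12K(y^1,y^2)$ to the right side. All components of $N$ have weight at most $6$.

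We call a Cartan connection of type $(\G,Q)$ \emph{normal} if $N=0$. Let $(\cG,\omega_0)$ be the normal geometry of a $(2,3,5)$-distribution, so that $\T=\cG/Q$. By \cite[Theorem 4.1, Lemma 5.1]{LNS}, its curvature $K_0$ has values in $\p$, has weight $\ge4$, vanishes on $\p\wedge\g$ and on $\Lambda^2\g^{-2}$, and satisfies $\partial^*K_0=0$ in the sense of \eqref{N}.

\subsection{The torsion of a $\G$-reduced structure}
The open orbit carries a normal geometry $(\cG^o,\omega)$ of type $(\G,Q)$ \cite[Theorem 5.1]{LNS}. The bundles $\cV\subset\widetilde\cD\subset\cH$ correspond to $\p$, $\g^{-1}$ and $\g_{-3}\oplus\g^{-1}$. Let $\theta_A,\theta,\eta_A$ be the coefficients of $T^A,x_3,y^A$ in $\omega$. The class $\mathbf c$ is represented by the $\g_1$-invariant form
\[
g=\e^{AB}\theta_A\eta_B-\theta^2 .
\]

We have $\cH=\mathbb E^*\otimes F$ with $F=\mathbb E^\perp/\mathbb E$. The vectors $x_A$, $y^A$, $T^A$ span $\mathbb E^*\otimes f^3$, $\mathbb E^*\otimes e_0$, $\mathbb E^*\otimes e_3$ respectively. By Kostant's theorem \cite{Kos,CS}, the harmonic curvature lies in homogeneity $1$ and has two components, $\mathsf A\in S^3\mathbb E\otimes S^2_0F^*$ and $\mathsf B\in\mathbb E\otimes S^3_0F^*$, up to densities. If $\Omega$ is the Levi form, then
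\begin{equation}\label{tau}
\Omega\big(\tau(e\otimes f,e'\otimes f'),e''\otimes f''\big)=\mathsf A(e,e',e'';f\times f',f'')+\e(e,e')\,\mathsf B(e'';f,f',f'').
\end{equation}
The homogeneity $1$ part of $K$ equals $\tau$. In particular $K$ has no $x_3$-component.

The weights of $\mathsf A$ are $-3,-1,\dots,5$, and those of $\mathsf B$ are $-5,-3,\dots,7$. On the conic of null lines in $F$, $\mathsf A$ is a vector-valued binary quartic and $\mathsf B$ a sextic. The line $\ell$ is a root of $\mathsf A$ of multiplicity $\ge m$ exactly when $\mathsf A$ has weight $\ge2m-3$. For $\mathsf B$ the bound is $2m-5$.

\begin{lemma}\label{torsion}
Conditions {\rm(a)} and {\rm(b)} are each equivalent to $\tau$ having weight $\ge3$. In that case $K$ has weight $\ge1$ and $K(\cV,\cdot)\subset\p$. Moreover, at any point, $\tau(\cV,\cdot)=0$ if and only if $\tau$ has weight $\ge5$.
\end{lemma}

\begin{proof}
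The element $y^3\in\q$ acts on $F$ as a non-zero nilpotent. So if a weight component of $\mathsf A$ or $\mathsf B$ vanishes on a fibre of $\cG^o$, all lower ones vanish there.

Evaluate \eqref{tau} on $(f,f',f'')=(f^3,e_3,e_0)$ and $e'=e''$. Taking first $e=e'$ and then $e$ arbitrary, we see that the result vanishes identically if and only if the weight $1$ parts of $\mathsf A$ and $\mathsf B$ vanish. Condition (a) implies this vanishing, because $\cV$ is $\Omega$-orthogonal to $\widetilde\cD$.

So does (b). Let $\hat X=\omega^{-1}(X)$. The Lie derivative of $g$ along $\hat x_C$ is the symmetrization of $2g(K(x_C,\cdot),\cdot)$. It vanishes on $(x_3,x_3)$, so if it is a multiple of $g$ it is zero. Its value on $(e'\otimes e_3,e'\otimes e_3)$ is a non-zero multiple of the expression just considered. The same argument with $(f^3,e_3,e_3)$ shows that $\tau(\cV,\cdot)=0$ forces weight $\ge5$. The converse holds since the components of $\tau(\cV,\cdot)$ have weight $\le3$.

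Now let $\tau$ have weight $\ge3$. The Bianchi identity expresses the Lie algebra differential of the homogeneity $2$ part $K^{(2)}$ through first derivatives of $\tau$ along $\cH$ and terms quadratic in $\tau$. These have weight $\ge2$. Since $\partial^*K^{(2)}=0$ and there is no cohomology in homogeneity $2$, $K^{(2)}$ has weight $\ge2$. The only components of $K$ not detected in homogeneity $\le2$ are $K(\cH,\cH)_3$ and $K(x_3,\cH)_j$ for $j=0,2,3$. They all have weight $\ge1$. Thus $K$ has weight $\ge1$, and its weight $1$ part consists at most of
\begin{equation}\label{wt1}
K(x_1,x_2)_3\quad\text{and}\quad K(x_C,x_3)_0 .
\end{equation}
The components of $K(\cV,\cdot)$ outside $\p$ have weight $\le1$, so they vanish. This gives (a) and (b).
\end{proof}

\section{From shear-free reductions to $(2,3,5)$-distributions}\label{sec3}

\subsection{Comparison with the twistor connection}
Assume (a). We have $\omega([\hat X,\hat Y])=[X,Y]-K(X,Y)$. By Lemma \ref{torsion}, $\cV$ is integrable, the subbundles given by $\g^{-1}$ and $\g^{-2}$ descend to a local leaf space, and their symbol algebra is $\g_-$. So $\widetilde\cD$ descends to a $(2,3,5)$-distribution $\cD$.

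The map $m\mapsto\cH_m/\cV_m$ goes into the twistor bundle $\T$ of $\cD$ and pulls its contact distribution back to $\cH$. A vector in the kernel of its differential would be characteristic for $\cH$, so the map is a local diffeomorphism. Both $\cG^o/Q_+$ and $\cG/Q_+$ are the pullback of the graded frame bundle of $\cD$. We may therefore identify the $Q$-bundles $\cG^o$ and $\cG$ locally, in such a way that $\omega$ and $\omega_0$ have the same $\theta_A$ and $\theta$, and the same $\eta_A$ modulo these. The identification can still be changed by $Q_+$-valued gauge transformations.

From now on $\hat X=\omega_0^{-1}(X)$, and
\[
\partial_A=\hat x_A,\qquad\nabla^A=\hat y^A,\qquad D_0=\hat x_3,\qquad D^A=\hat T^A,\qquad\square=\nabla^C\partial_C .
\]
Write $\omega=\omega_0+\alpha\circ\omega_0$, with an equivariant function $\alpha$ taking values in $(\g/\q)^*\otimes\g^{-1}$. Then
\begin{gather}
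K(X+\alpha X,Y+\alpha Y)=K_0(X,Y)+\Delta(X,Y),\label{KK}\\
\Delta(X,Y)=\hat X\alpha Y-\hat Y\alpha X+[X,\alpha Y]-[Y,\alpha X]-\alpha[X,Y]+\alpha K_0(X,Y)+[\alpha X,\alpha Y].\notag
\end{gather}

We have $\alpha(x_C)\in\p$ and $\alpha(y^C)\in\p$. The $\g_{-3}$- and $\g_{-2}$-components of $\Delta(x_C,T^A)$ vanish, and they are those of $-[T^A,\alpha x_C]$. Hence $\alpha(x_C)\in\g^2$, and $\alpha$ has weight $\ge1$.

Write $\alpha(T^A)_{-1}=h^A{}_By^B$. A gauge transformation in $\exp\g_2$ makes $\tr h=0$. The torsion has no weight $1$ part. So $\Delta(y^C,T^A)_{-3}=-[T^A,\alpha(y^C)_0]$ vanishes, giving $\alpha(y^C)_0=0$. Then $\Delta(y^1,y^2)_{-1}=2\alpha(x_3)_{-1}$ vanishes. Finally, with $\alpha(x_C)_2=s_Cy^3$,
\[
0=\Delta(x_C,T^A)_{-1}=(\partial_Ch^A{}_B+s_C\delta^A_B)y^B .
\]
Thus $s=0$, $\partial_Ch=0$, and $\alpha$ has weight $\ge2$. A gauge transformation in $\exp\g_3$ removes $\alpha(x_3)_1$, and we are left with
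\begin{equation}\label{alpha}
\begin{aligned}
\alpha x_C&=t^B{}_CT_B,&\alpha y^C&=m^{CB}x_B+n^Cy^3+\kappa^{CB}T_B,\\
\alpha x_3&=L+zy^3+q^BT_B,\quad&\alpha T^A&=h^A{}_By^B+\Gamma^A+\varphi^{AB}x_B+p^Ay^3+r^{AB}T_B .
\end{aligned}
\end{equation}
Here $L$ and $\Gamma^A=\Gamma^{AB}{}_CE_B^C$ lie in $\mathfrak{gl}(2)$. The $x_3$-components of $\Delta(y^C,T^A)$, $\Delta(x_3,T^A)$ and $\Delta(T^1,T^2)$ vanish, so
\begin{equation}\label{x3}
m^{CA}=-2\e^{CB}h^A{}_B,\qquad\tr\Gamma^A=0,\qquad\varphi^{21}-\varphi^{12}=2\det h .
\end{equation}
In particular $\partial_C\varphi^{AB}$ is symmetric in $A,B$.

Since $K_0(x_C,\cdot)=0$, commutators with $\partial_C$ involve no curvature. On a $\mathrm{GL}(2)$-equivariant function $S$,
\begin{equation}\label{comm}
(\partial_C\nabla^D-\nabla^D\partial_C)S=-(3E_C^D-\delta_C^D)\cdot S .
\end{equation}
The functions $h$, $\varphi$, $p$ take values in $\mathrm{End}(\R^2)\otimes\det$, $(\R^2)^{\otimes2}\otimes\det$ and $\R^2\otimes\det^2$. For $S$ with values in $S^k\R^2\otimes\det^j$, put $\dv S=\e_{DE}\nabla^DS^{\cdots E}$. Then \eqref{comm} gives
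\begin{equation}\label{div}
\partial_C\dv S=\e_{DE}\nabla^D\partial_CS^{\cdots E}+(k-j+3)\,\e_{CE}S^{\cdots E}.
\end{equation}
Also $\dv S$ is $Q_+$-invariant whenever $S$ is and $\partial_ES^{\cdots E}=0$. This follows from the formulas for $[y^A,y^3]$ and $[T_A,y^B]$.

\subsection{Normality in weights $2$ and $3$}

\begin{lemma}\label{low}
We have $h=m=n=t=L=0$. The function $\varphi$ is symmetric and $Q_+$-invariant, and
\begin{equation}\label{Gamma}
\partial_B\varphi^{AB}=0,\qquad\Gamma^{AB}{}_C=\tfrac12\partial_C\varphi^{AB}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{wt1} and \eqref{KK}, $K$ agrees with $\Delta$ in weight $2$ and in the torsion components of weight $3$. Put
\[
u^A=\nabla^Bh^A{}_B,\qquad\gamma^B=\Gamma^{AB}{}_A,\qquad d^A=\partial_B\varphi^{AB}.
\]
From \eqref{comm} and $\partial h=0$ we get $\partial_Cu^A=5h^A{}_C$. The weight $3$ torsion is
\begin{align*}
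\Delta(x_C,T^A)_1&=(\partial_C\varphi^{AB}-\Gamma^{AB}{}_C)x_B,&\Delta(y^1,y^2)_1&=2(u^B+n^B)x_B,\\
\Delta(y^C,T^A)_{-1}&=(\nabla^Ch^A{}_B+\Gamma^{AC}{}_B+n^C\delta^A_B)y^B,&\Delta(T^A,T^B)_{-3}&=(\Gamma^{BA}{}_C-\Gamma^{AB}{}_C)T^C .
\end{align*}
In weight $3$, the $a^3$-component of $N(y^C)$ gives $\gamma+3n+u=0$. The $E_3^3$-component of $N(T^A)$ gives $\gamma+d=0$, and its $E_B^C$-component gives
\begin{equation}\label{block}
\Gamma^{BA}{}_C-3\Gamma^{AB}{}_C+\partial_C\varphi^{AB}-\nabla^Bh^A{}_C-n^B\delta^A_C-d^A\delta^B_C=0 .
\end{equation}
Contracting $A$ with $C$ yields $3\gamma+2n=0$. So $\gamma=\frac27u$ and $n=-\frac37u$. As matrices, $\partial\gamma=\frac{10}7h$ and $\partial n=-\frac{15}7h$.

The weight $2$ components are
\begin{align*}
\Delta(x_C,y^A)_2&=(\partial n+4h-t)^A{}_C\,y^3,&\Delta(x_C,x_3)_1&=(t-L+4h)^B{}_C\,x_B,\\
\Delta(y^C,x_3)_{-1}&=(L+7h)^C{}_B\,y^B,&\Delta(x_3,T^A)_{-3}&=(3h-L-\tr L)^A{}_B\,T^B,\\
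\Delta(y^1,y^2)_0&=2L-6h,
\end{align*}
together with the $\mathfrak{gl}(2)$-matrix
\[
\Delta(x_C,T^A)_0=\partial_C\Gamma^A+3h^A{}_BE_C^B-h^A{}_C\mathbf 1+t^B{}_CE_B^A+\delta^A_CL .
\]
The weight $2$ parts of $N(x_C)=0$ and $N(y^C)=0$ read
\[
\partial n-\partial\gamma-5t-\tr L=0,\qquad14h+\partial n-t+\tr L=0 .
\]
The trace-free part of $t$ is therefore equal both to $-\frac57h$ and to $\frac{83}7h$. Hence $h=0$, and then $t=0$ and $\tr L=0$. It follows that $m=n=\gamma=d=0$, and \eqref{x3} and \eqref{block} give the symmetry of $\varphi$ and \eqref{Gamma}.

The action of $Q_+$ changes $\varphi$ only by terms in $h$ and $m$, so $\varphi$ is invariant. Thus $\partial_1$ and $\partial_2$ commute on $\varphi$, and all contractions of $\Gamma$ and of $\partial\Gamma$ vanish. The weight $2$ part of $N(x_3)$ is now $-6L$, so $L=0$.
\end{proof}

The coframe that $\omega$ induces on $\cH$ now differs from that of $\omega_0$ only by the term $\theta_A\varphi^{AB}x_B$. This means that the Lie contact structure is $\T_\varphi$, and it shows that $\varphi$ is uniquely determined.

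\subsection{Normality in weights $4$ to $6$}

\begin{lemma}\label{high}
Let $\alpha$ be an equivariant function of the form \eqref{alpha} satisfying the conclusions of Lemma \ref{low}. Then $\omega$ is normal if and only if $\varphi$ solves \eqref{sys}, $\kappa=z=q=0$, $p=-\frac16\dv\varphi$, and
\begin{gather}
4r^{AC}-r^{CA}=\tfrac12D^B\partial_B\varphi^{AC}+D_0\varphi^{AC}-\nabla^Cp^A+\Xi^{AC},\label{r}\\
\text{where}\quad\Xi^{AC}=\tfrac14\partial_D\varphi^{BC}\partial_B\varphi^{AD}-\tfrac12\varphi^{BD}\partial_B\partial_D\varphi^{AC}.\notag
\end{gather}
\end{lemma}

\begin{proof}
We have $\alpha K_0=0$ and $\partial^*K_0=0$, so we may compute $N$ from $K-K_0$. By \eqref{KK}, this agrees with $\Delta$ in weights $\le5$. In weight $6$ it differs from $\Delta$ only in the component $(T^A,T^B)_0$. The full expression for $\Delta(x_C,T^A)$ is
\begin{equation}\label{xT}
\begin{aligned}
\Delta(x_C,T^A)={}&\partial_C\Gamma^A+\Gamma^{AB}{}_Cx_B+(2\e_{CB}\varphi^{AB}+\partial_Cp^A+z\delta^A_C)y^3\\
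&+(\partial_Cr^{AB}+3p^A\delta^B_C+q^B\delta^A_C)T_B .
\end{aligned}
\end{equation}
The other components of weight $4$ are
\begin{align*}
\Delta(y^C,T^A)_0&=\nabla^C\Gamma^A-3\varphi^{AB}E_B^C+\varphi^{AC}\mathbf 1+\kappa^{CB}E_B^A,\\
\Delta(y^C,x_3)_1&=(3\varphi^{CB}+\kappa^{CB}+2z\e^{CB})x_B,\qquad\Delta(y^1,y^2)_2=(\kappa^{21}-\kappa^{12}+2z)y^3,\\
\Delta(x_3,T^A)_{-1}&=(2\varphi^{AB}\e_{BC}+z\delta^A_C)y^C,\qquad\Delta(x_C,x_3)_3=(\partial_Cq^B+2\e_{CD}\kappa^{DB}+3z\delta^B_C)T_B .
\end{align*}
The weight $4$ part of $N(y^C)$ is $\big(-4\kappa^{CB}+\e^{CB}(\kappa^{21}-\kappa^{12})\big)T_B$. It vanishes if and only if $\kappa=0$.

Two components of weight $5$ are
\[
\Delta(y^C,T^A)_1=(\nabla^C\varphi^{AB}+2p^A\e^{CB})x_B,\qquad\Delta(T^A,T^B)_{-1}=p^Ay^B-p^By^A .
\]
They determine the $a^3$-component of $N(T^A)$, which is $-3p^A-\frac12(\dv\varphi)^A$. So $p=-\frac16\dv\varphi$. By \eqref{div} and \eqref{Gamma},
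\begin{equation}\label{dp}
\partial_Cp^A=-\tfrac16\e_{CB}(\square+4)\varphi^{AB},\qquad\text{and hence}\qquad\partial_Ap^A=0 .
\end{equation}
The weight $4$ part of $N(x_3)$ is now $-7z\,a^3-(15z+\partial_Aq^A)b^3$. Thus $z=0$ and $\partial_Aq^A=0$. The weight $4$ part of $N(T^A)$ is
\[
\big(\tfrac14\square\varphi^{AB}-\tfrac{13}2\varphi^{AB}-\e^{CB}\partial_Cp^A\big)a_B=\tfrac5{12}(\square-14)\varphi^{AB}\,a_B .
\]
This gives the second equation of \eqref{sys}.

With $\kappa=z=0$, the components of weight $\le3$ are $\partial_C\Gamma^A$ and $\Gamma^{AB}{}_Cx_B$ in \eqref{xT}, together with $\Delta(y^C,T^A)_{-1}=\Gamma^{AC}{}_By^B$ and $\Delta(y^C,x_3)_0=3\Gamma^C$. They contribute to $N$ only through \eqref{block} and through contractions of $\Gamma$ and $\partial\Gamma$. So $N$ vanishes in weights $\le3$.

The remaining components of weight $5$ are
\[
\Delta(x_3,T^A)_0=D_0\Gamma^A-p^A\mathbf 1+q^BE_B^A,\qquad\Delta(y^C,x_3)_2=(3p^C+q^C)y^3,\qquad\Delta(y^1,y^2)_3=2q^BT_B .
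\]
The $b^3$-component of $N(T^A)$ and the weight $5$ part of $N(x_3)$ give
\begin{equation}\label{five}
\partial_Cr^{AC}+7p^A=0,\qquad\partial_Cr^{CA}+3p^A+7q^A=0 .
\end{equation}

In weight $6$ only $N(T^A)$ has a component. The relevant parts of $K-K_0$ are
\begin{align*}
(x_3,T^A)_1:&\quad(D_0\varphi^{AB}-r^{AB})x_B,\qquad\qquad(y^C,T^A)_2:\quad(\nabla^Cp^A+r^{AC})y^3,\\
(T^A,T^B)_0:&\quad D^A\Gamma^B-D^B\Gamma^A+r^{AC}E_C^B-r^{BC}E_C^A+[\Gamma^A,\Gamma^B]-\varphi^{AC}\partial_C\Gamma^B+\varphi^{BC}\partial_C\Gamma^A .
\end{align*}
The last two terms come from the shifted arguments in \eqref{KK}. Substituting in \eqref{N} gives \eqref{r}.

It remains to evaluate \eqref{five}. Let $J^A=\partial_D\varphi^{BC}\partial_B\partial_C\varphi^{AD}$. Equation \eqref{dp} now reads $\partial_Cp^A=-3\e_{CB}\varphi^{AB}$. Commuting $\partial_C$ to the right and using \eqref{Gamma} and \eqref{comm}, we find
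\begin{gather*}
\partial_CD^B\partial_B\varphi^{AC}=0,\qquad\partial_CD_0\varphi^{AC}=2(\dv\varphi)^A=-12p^A,\qquad\partial_C\Xi^{AC}=-\tfrac14J^A,\\
\partial_C\nabla^Cp^A=18p^A-5p^A=13p^A,\qquad\partial_C\nabla^Ap^C=-7p^A .
\end{gather*}
Let $R^{AC}$ be the right side of \eqref{r}. Since $\Xi$ is symmetric, $\partial_CR^{AC}=-25p^A-\frac14J^A$ and $\partial_CR^{CA}=-5p^A-\frac14J^A$. As $15r^{AC}=4R^{AC}+R^{CA}$, this gives
\[
\partial_Cr^{AC}=-7p^A-\tfrac1{12}J^A,\qquad\partial_Cr^{CA}=-3p^A-\tfrac1{12}J^A .
\]
So \eqref{five} is equivalent to $J=0$ and $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{torsion} shows that (a) and (b) are equivalent. Lemmas \ref{low} and \ref{high} show that (a) implies (c).

Conversely, let $\varphi$ solve \eqref{sys}, and put $\Gamma=\frac12\partial\varphi$ and $p=-\frac16\dv\varphi$. These functions are $Q_+$-invariant. Modulo its weight $6$ part, the map $T^A\mapsto\Gamma^A+\varphi^{AB}x_B+p^Ay^3$ is therefore $Q$-equivariant. Choose any $r$ that completes it to an equivariant $\alpha$.

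By the calculations above, $N$ has weight $\ge5$. Its weight $6$ part is then $Q_+$-invariant, so a tensorial correction of $r$ removes it. Now \eqref{r} holds on all of $\cG$, and Lemma \ref{high} shows that $\omega$ is normal. Its curvature has no $x_3$-component, so its extension is the regular normal connection of $\T_\varphi$. This connection is $\g$-valued on $\cG$, and its torsion has weight $\ge3$. This proves the converse statement, and also that (c) implies (a).

Finally, suppose $\tau(\cV,\cdot)=0$. Then (a) holds, and \eqref{xT} gives $\partial\varphi=0$. Hence $14\varphi=\square\varphi=0$, so $\alpha=0$ and $\omega=\omega_0$. Twistor structures satisfy $K(\cV,\cdot)=0$, which in turn implies $\tau(\cV,\cdot)=0$.
\end{proof}

The torsion also shows that the twistor construction loses no information. The statement about symmetries below was obtained in \cite[Proposition 4.1]{LNS}, by direct computation, for a one-parameter family of distributions.

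\begin{corollary}
Suppose the Cartan quartic of $\cD$ is non-zero on a dense set. Then every local isomorphism from its twistor Lie contact structure to that of a distribution $\cD'$ is locally the lift of an equivalence from $\cD$ to $\cD'$. In particular, $\cD$ and $\T$ have the same infinitesimal symmetries.
\end{corollary}

\begin{proof}
The Cartan quartic is $K_0(y^C,T^A)_0$. By $P$-equivariance,
\[
\partial_DK_0(y^C,T^A)_1=-[x_D,K_0(y^C,T^A)_0].
\]
So $\tau\neq0$ on a dense subset of $\T$. There, Lemma \ref{torsion} shows that $\ell$ is the only null line with $\tau(\mathbb E^*\otimes\ell,\cdot)=0$, since a second one would give $\mathsf A$ and $\mathsf B$ too many roots. An isomorphism therefore preserves $\cV$ and its $\Omega$-orthogonal $\widetilde\cD$, and so it descends locally to an equivalence. It is the lift of that equivalence, because a point $m\in\T$ is the hyperplane $\cH_m/\cV_m$.
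\end{proof}

\section{Examples}

\subsection{Solutions over an arbitrary distribution}
A section of $S^4\cD\otimes(\Lambda^2\cD^*)^3$ is an equivariant function $\Psi:\cG\to S^4\R^2\otimes\det^{-1}$ that is invariant under $\exp\g^1$. Define
\[
\psi=\tfrac18\dv\Psi,\qquad\varphi=\tfrac1{14}\dv\psi .
\]
Apply \eqref{div} with $(k,j)=(4,-1)$ and then with $(k,j)=(3,0)$. This gives
\begin{equation}\label{chain}
\partial_F\psi^{ABC}=\e_{FE}\Psi^{ABCE},\qquad\partial_F\varphi^{AB}=\e_{FE}\psi^{ABE}.
\end{equation}
Hence $\psi$ and $\varphi$ are $Q_+$-invariant, $\partial_B\varphi^{AB}=0$, and $\square\varphi=\dv\psi=14\varphi$. The last equation of \eqref{sys} says that the contraction of $\psi$ with three indices of $\Psi$ vanishes.

\begin{proof}[Proof of Theorem \ref{examples}(1)]
Write $\Psi=f\,o^4$ locally, with $o$ an $\R^2$-valued function. By the Leibniz rule $\psi$ is divisible by $o^2$, so its contraction with $\Psi$ vanishes. Thus $\varphi$ solves \eqref{sys}.

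By \eqref{chain}, $\psi\ne0$ on a dense subset of $\T$. There \eqref{xT} shows that $\ell$ is a root of $\mathsf A$ of multiplicity exactly $3$. For a twistor structure, $\mathsf A$ is zero or has a quadruple root, by Lemma \ref{torsion}. So $\T_\varphi$ is nowhere locally isomorphic to one.
\end{proof}

\subsection{An example with full holonomy}

\begin{proof}[Proof of Theorem \ref{examples}(2)]
Take the flat distribution on $G_-=\exp\g_-$, and let $\Psi$ be $G_-$-invariant. Then $\T=G_-\times\R^2$, with the section $(\mathrm g,v)\mapsto\mathrm g\exp(v^Cx_C)$ of $\cG$. Along $v=0$ the functions $\psi,\varphi,p,r$ vanish, so $\alpha=0$ there. By \eqref{chain}, $\varphi$ is a homogeneous quadratic in $v$, and every divergence-free one arises from some $\Psi$. Choose
\[
\varphi^{11}=0,\qquad\varphi^{12}=-3c\,(v^1)^2,\qquad\varphi^{22}=6c\,v^1v^2,\qquad c\ne0 .
\]
Direct substitution gives $J=0$ and $\Xi^{22}=36c^2(v^1)^2$. So $\T_\varphi$ is $\G$-reduced and analytic. It is nowhere a twistor structure, as in part (1).

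Let $\mathfrak h\subset\g$ be the holonomy algebra at the identity. The group $G_-$ acts by automorphisms, and $\omega$ restricts on $v=0$ to its Maurer--Cartan form. Hence $[\g_-,\mathfrak h]\subset\mathfrak h$.

Since $\alpha x_C=0$, parallel transport along the fibre shows that $\mathfrak h$ contains $\Ad(\exp v^Dx_D)\Delta(x_C,T^A)$. By \eqref{xT} and \eqref{r}, the $\g_3$-component of this element is $\frac13\partial_C\Xi^{AB}T_B$ plus terms linear in $c$. Fix $v$ with $v^1\ne0$, and take $C=1$, $A=2$. The component is then non-zero for all but at most one $c\neq0$, and we choose such a $c$.

The top-degree parts of elements of $\mathfrak h$ span a graded subalgebra. It is $\g_-$-invariant and meets $\g_3$. Bracketing repeatedly with $\g_{-1}$ shows that it contains $\g_2,\g_1,\g_0$ and $\g_-$, and hence also $\g_3=[\g_1,\g_2]$. So $\mathfrak h=\g$.
\end{proof}

\section{The closed curved orbit}

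In this section the Lie contact parabolic is the stabilizer of $\mathbb E'=\langle e_1,f^3\rangle$, and subscripts refer to the grading by $\mathrm{diag}(1,0,-1)\in\g$. This element also defines the contact grading $\bg_{-2}\oplus\dots\oplus\bg_2$ of $\g$. So $\mathbb E'$ lies in the closed $\G$-orbit. We have
\[
\tg_{-2}=\langle T^1\rangle,\qquad\tg_{-1}=\langle E_2^1,a^1,b^1,a_3,b_3,T^2\rangle,\qquad\bg_{-1}=\langle E_2^1,y^1,x_3,T^2\rangle .
\]

\subsection{Non-flat examples}
We deform the flat connection by Kostant's lowest weight vectors. The idea is taken from the submaximally symmetric models of Kruglikov and The \cite{KT}.

\begin{proof}[Proof of Theorem \ref{examples}(3)]
Let $M=\exp\tg_-\cong\R^7$, with Maurer--Cartan form $\mu$. The coefficients of $E_2^1,a^1,b^1$ in $\mu$ are exact forms $du_1,du_2,du_3$. For a function $f(u_1,u_2,u_3)$, consider the Cartan connection with gauge
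\[
\mu+f\,du_1\otimes T^2 .
\]
The element $T^2$ commutes with all the listed basis vectors of $\tg_-$ except $E_2^1$. So the curvature is $K=df\wedge du_1\otimes T^2$, which has homogeneity $1$. The forms $du_1,du_2,du_3$ correspond to $E_1^2,\frac12a_1,b_1\in\tg_1$. These three elements commute with $T^2$, and $E_1^2$ commutes with the other two. Hence $\partial^*K=0$.

Let $\Phi$ be the $3$-form fixed by $\G$. For $\mathrm g\in M$ we have $\Ad(\mathrm g)T^2\in\langle T^1,T^2\rangle\subset\g$. Therefore $\mathrm g\mapsto\mathrm g^{-1}\Phi$ is a parallel tractor $3$-form.

Its closed orbit contains $\exp\bg_-$, on which $du_2=du_3$. The induced $\G$-contact connection has curvature $(f_{u_2}+f_{u_3})\,du_2\wedge du_1\otimes T^2$, and it is normal by the same commutation relations. Take $f=u_3$. Then the $\G$-contact structure is not flat.

At $\mathrm g=\exp(sb^1)$ with $s\ne0$, the plane $\mathrm g\mathbb E'=\langle e_1,f^3+se_2\rangle$ lies in the $P$-orbit of $\mathbb E$. So the point lies in $M^o$, and its null line is spanned by $\mathrm g^{-1}f^3\equiv-se_2$ modulo $\mathbb E'$. Thus $\cV=\mathbb E'^*\otimes e_2=\langle E_2^1,b^1\rangle$. Since $\tau(E_2^1,b^1)=-T^2\notin\cV$, the distribution $\cV$ is not integrable.
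\end{proof}

\subsection{An obstruction}
Write $\tg=\g\oplus W$ with $W=\g^\perp$. Then $W=W_{-1}\oplus W_0\oplus W_1$ is the $7$-dimensional representation of $\g$. The algebra $\bg_0=\mathfrak{gl}(2)$ acts on $W_{\pm1}$ faithfully, and $\bg_{-1}$ maps $W_1$ to $W_0$ faithfully. Write $S^k$ for the irreducible $\mathfrak{sl}(2)$-module of dimension $k+1$. Then $H'=\bg_{-1}\cong S^3$, and $\tg_{-1}=H'\oplus W_{-1}$ is an $\Omega$-orthogonal sum.

\begin{proof}[Proof of Theorem \ref{obstruction}]
We work at points of the reduced bundle over $M'$. There the tractor $3$-form equals $\Phi$, and $K$ takes values in $\g$. Its restriction $K'$ to $\Lambda^2\bg_-$ is the curvature of the induced $\G$-contact connection.

\emph{Step 1: the normal directions.} Let $n_1,n_2$ be a basis of $W_{-1}$. The $W$-components of $\partial^*K(n_A)=0$ say that $K(n_1,n_2)$ annihilates $W_1$. So its components of degree $-1$ and $0$ vanish.

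\emph{Step 2: the trace.} Let $\Lambda=\sum\Omega^{ab}K(X_a,X_b)$, where $X_a$ is a basis of $\tg_{-1}$. This is a function on the whole Lie contact Cartan bundle. It takes values in $\tilde\p$, because $\tau$ is trace-free.

Along the flow of the constant vector field of $n\in W_{-1}$, the $3$-form is $\exp(-sn)\Phi$. The curvature annihilates it, so $\Ad(\exp sn)\Lambda(s)\in\g$. Differentiate at $s=0$ and take the component of degree $-1$. This gives $[n,\Lambda_0]\in\g\cap W_{-1}=0$ for every $n$, and so $\Lambda_0=0$.

By Step 1, the $\Omega$-trace of $K'$ over $H'$ vanishes in degrees $-1$ and $0$. The $\g$-component of $\partial^*K=0$ then shows that the homogeneity $1$ part of $K'$ is harmonic. It is therefore the septic $\sigma\in S^7\subset\Lambda^2H'^*\otimes H'$.

The homogeneity $2$ part of $K'$ consists of a trace-free $\Theta\in\Lambda^2H'^*\otimes\bg_0$ and of $Y=K'(T^1,\cdot)_{-1}\in\mathrm{End}(H')$. Let $X_b$ now be a basis of $H'$. Let $Z^b\in\bg_1$ and $Z^0\in\bg_2$ be dual to $X_b$ and $T^1$. Normality gives
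\begin{equation}\label{two}
\sum_b[Z^b,YX_b]=0,\qquad\sum_b[Z^b,\Theta(X,X_b)]=[Z^0,YX]\quad(X\in H').
\end{equation}

\emph{Step 3: $Y$ and $\Theta$ have no $S^2$-component.} The $S^2$-component of $Y$ is the action of an element of $\mathfrak{sl}(2)$. The first equation in \eqref{two} says that $Y$ is trace-orthogonal to $\bg_0$, so this component is zero.

The tensor $\Theta$ lies in $S^4\otimes(S^2\oplus S^0)$, which contains $S^2$ once. After complexifying, choose angular momentum operators $J_1,J_2,J_3$ on $H'$, so that $\sum J_i^2=\frac{15}4$. Write $J_w=\sum w_iJ_i$. The copy of $S^2$ consists of the forms
\[
\sum_i\Omega(S_i\,\cdot,\cdot)\,J_i,\qquad S_i=J_iJ_w+J_wJ_i-\tfrac52w_i .
\]
Identifying $\bg_1$ with $H'$ by $\Omega$, the left side of the second equation in \eqref{two} becomes, up to sign,
\[
\sum_iJ_iS_i=\big(\tfrac{15}4+\tfrac{11}4-\tfrac52\big)J_w=4J_w .
\]
Hence the $S^2$-component of $\Theta$ vanishes too.

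\emph{Step 4: the Bianchi identity.} In homogeneity $2$, the Bianchi identity for $K'$ expresses
\[
(\sigma\circ\sigma)(X,X',X'')=\sum_{\rm cyclic}\sigma(\sigma(X,X'),X'')
\]
linearly and equivariantly through $\Theta$, $Y$ and the derivative of $\sigma$ along $H'$. That derivative lies in $S^3\otimes S^7$, which does not contain $S^2$. So the $S^2$-component of $\sigma\circ\sigma$ is zero.

The symmetric square of $S^7$ contains $S^2$ once. Hence this component is a constant multiple of $(\sigma,\sigma)_6$, and we must show that the constant is not zero. Let $X_{\pm3},X_{\pm1}$ be a weight basis of $H'$ with dual basis $\xi^k$. Take the sum of a highest and a lowest weight vector of $S^7$,
\[
\sigma_0=\xi^{-3}\wedge\xi^{-1}\otimes X_3+\xi^3\wedge\xi^1\otimes X_{-3}.
\]
Then
\[
\sigma_0\circ\sigma_0=\xi^3\wedge\xi^1\wedge\xi^{-1}\otimes X_3+\xi^{-3}\wedge\xi^{-1}\wedge\xi^1\otimes X_{-3}.
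\]
Under $\Lambda^3H'^*\cong H'$ this is a non-zero multiple of $X_{-3}\otimes X_3+X_3\otimes X_{-3}$. As an endomorphism of $H'$ it is a multiple of $\mathrm{diag}(1,0,0,-1)$, which has non-zero trace pairing with $\mathrm{diag}(3,1,-1,-3)\in\mathfrak{sl}(2)$. So the constant is non-zero. This proves $(\sigma,\sigma)_6=0$ on $M'$, and it also shows $(\sigma_0,\sigma_0)_6\ne0$.

\emph{Step 5: an obstructed structure.} On $\exp\bg_-$, choose coordinates $w^k$ vanishing at the identity such that $dw^k=\xi^k$ is the left-invariant coframe of the contact distribution. Transform this coframe by the $\mathrm{Sp}(4,\R)$-valued function
\[
\exp\big(w^{-1}\,\xi^{-3}\otimes X_3+w^1\,\xi^3\otimes X_{-3}\big).
\]
The result is an analytic $\G$-contact structure. At the identity, the differential of the new coframe is $-\sigma_0$, which is harmonic. So the septic there is $\pm\sigma_0$, and $(\sigma,\sigma)_6\neq0$ on a neighbourhood of the identity.
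\end{proof}

\end{document}
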